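\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\torus{{\mathbb T^d_N}}
\def\coarse{{\mathbb T^d_M}}
\def\range{{\mathcal I^u_N}}
\def\mix{t_{\mathrm{mix}}}
\def\ball{{\mathrm B}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\sD{{\mathsf D}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Upper tail of the mixing time on the range]{The upper tail of the mixing time on the range of the random walk on tori}
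\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The range of $uN^d$ steps of the simple random walk on the $d$-dimensional torus of side $N$ typically has mixing time of order $N^2$. We determine how unlikely it is that this fails. For $d\ge4$ the probability is $\exp\{-\Theta((N^2/\log N)^{(d-2)/(2d-1)})\}$, and we find the order of the logarithm of the upper tail at all levels up to $cN^{2d-1}$. For $d=3$ the probability is also stretched exponentially small, and the optimal exponent is $3/(6+2\rho)$, where $\rho$ is the upper growth exponent of the resistance of a random walk path in $\Z^3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge3$ and $u>0$. Run a simple random walk $X$ on $\torus=(\Z/N\Z)^d$ from a uniformly chosen vertex, write $X[a,b]=\{X_a,\dots,X_b\}$, and let
\[
 \range=X[0,T],\qquad T=\lfloor uN^d\rfloor .
\]
Subsets of $\torus$ and of $\Z^d$ are always regarded as induced subgraphs. The lazy random walk on $\range$ stays put with probability $\frac12$ and otherwise moves to a uniformly chosen neighbor. If $p_n$ and $\pi$ are its transition probabilities and stationary distribution, its uniform mixing time is
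\[
 \mix=\min\Big\{n:\ \Big|\frac{p_n(x,y)}{\pi(y)}-1\Big|\le\frac14\ \text{ for all }x,y\in\range\Big\}.
\]
This paper is about the probability that $\mix$ is not of its typical order $N^2$. The main result is as follows.

\begin{theorem}\label{thm:main}
Let $d\ge4$, $u>0$ and $\theta=\frac{d-2}{2d-1}$. There are $c>0$ and $C<\infty$ such that for all $N\ge C$,
\begin{equation}\label{eq:main}
 \P\big[cN^2\le\mix\le CN^2\big]\ge1-\exp\big\{-c\,(N^2/\log N)^{\theta}\big\}.
\end{equation}
This rate is optimal. More precisely, $\P[\mix<cN^2]\le e^{-cN^{d-2}}$, and for all $t\in[CN^2,cN^{2d-1}]$,
\begin{equation}\label{eq:tail}
 c\,\Big(\frac{t}{\log(N^{2d-1}/t)}\Big)^{\theta}\le-\log\P[\mix>t]\le C\,\Big(\frac{t}{\log(N^{2d-1}/t)}\Big)^{\theta}.
\end{equation}
\end{theorem}

In three dimensions the answer depends on the geometry of a single path. Let $\Res_K$ be the effective resistance in the graph $K$. For a simple random walk $Y$ on $\Z^d$ put
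\begin{equation}\label{eq:D}
 D_Y(a,b)=\max_{a\le i\le j\le b}\Res_{Y[i,j]}(Y_i,Y_j),\qquad \sD(n)=\E\, D_Y(0,\lceil n\rceil).
\end{equation}
For $d=3$ let $\rho=\limsup_{n}\log\sD(n)/\log n$. We will see that $\frac12\le\rho\le1$.

\begin{theorem}\label{thm:three}
Let $d=3$ and $u>0$. There are $c>0$ and $C<\infty$ such that for all $N\ge C$ we have $\P[\mix<cN^2]\le e^{-cN}$ and, for all integers $r\in[N^{1/6},cN]$,
\begin{align*}
 \P\big[\mix>CN^2+Cr^4\sD(r^{4/3})(\log N)^2\big]&\le e^{-cr},\\
 \P\big[\mix>cr^4\sD(r^{4/3})(\log N)^{-5}\big]&\ge e^{-Cr}.
\end{align*}
For every large enough $C'$ it follows that $\P[\mix>C'N^2]\le\exp\{-c(N/\log N)^{3/8}\}$ and
\begin{equation}\label{eq:exponent}
 \liminf_{N\to\infty}\frac{\log\big(-\log\P[\mix>C'N^2]\big)}{\log N}=\frac3{6+2\rho}\in\Big[\frac38,\frac37\Big].
\end{equation}
\end{theorem}

Procaccia and Shellef \cite{PS} bounded $\mix$ by $N^2$ times any iterated logarithm, with probability tending to one. \v Cern\'y and Sapozhnikov \cite{CS} proved that $cN^2\le\mix\le CN^2$ with probability at least $1-Ce^{-(\log N)^2}$. They noted that their argument gives any power of $\log N$ in the exponent, and a stretched exponential rate for the lower bound on $\mix$, but no such rate for the upper bound. We know of no later improvement. For the internal distance in random interlacements, stretched exponential estimates with an unspecified exponent are due to \v Cern\'y and Popov \cite{CP}.

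The rate in \eqref{eq:tail} comes from the following trap. The walk $X$ first fills a positive fraction of a ball of radius $r$. It then winds through an adjacent ball along a path with about $r^{d-1}$ cut points, and never comes back. Each of the three stages has probability $e^{-O(r^{d-2})}$. The lazy walk needs time $r^d\cdot r^{d-1}$ to escape, and a further factor $\log(N/r)$ for its return probability to drop from $r^{-d}$ to $N^{-d}$. In $d=4$ two logarithmic corrections, to the capacity and to the resistance of a path, cancel.

To show that nothing worse happens at this cost, we start from an isoperimetric inequality for a large part of the range. For $A\subset K$, let $\partial_KA$ be the set of edges between $A$ and $K\setminus A$.

\begin{theorem}\label{thm:iso}
Let $d\ge3$ and $u>0$. There are $c,c_0>0$ such that for large $N$ and all integers $r\in[N^{1/(2d)},c_0N]$, with probability at least $1-e^{-cr^{d-2}}$ there is a set $\cB\subset\range$ with $|\cB|\ge cN^d$ and
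\begin{equation}\label{eq:iso}
 |\partial_\cB A|\ge\frac{c\,|A|}{r+|A|^{1/d}}\qquad\text{for all $A\subset\cB$ with $|A|\le\tfrac12|\cB|$}.
\end{equation}
\end{theorem}

The set $\cB$ is glued together from independent mesoscopic pieces, in each of which we use the local inequality of \cite{CS}, itself based on \cite{Sap,CT}. A covering argument then bounds the resistance from every other vertex to $\cB$. Treating a graph as a well connected core with decorations is a familiar way to bound mixing times, see \cite{BKW}.

Section~\ref{sec:prelim} collects the inputs, and Section~\ref{sec:iso} proves Theorem~\ref{thm:iso}. Sections~\ref{sec:upper} and~\ref{sec:lower} bound the tail of $\mix$ from above and below, and Section~\ref{sec:end} deduces Theorems~\ref{thm:main} and~\ref{thm:three}. Constants $c,C$ may depend on $d$ and $u$ and change from line to line, and $\asymp$ means equality up to such constants. We always take $N$ large.

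\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the $\ell^\infty$-norm, $\ball(x,s)$ for the corresponding closed ball, and $A^+$ for the set of vertices that belong to $A$ or have a neighbor in $A$. Let $\cE_K(f)=\sum(f(x)-f(y))^2$, the sum being over the edges of $K$. Thus $(f(x)-f(y))^2\le\Res_K(x,y)\,\cE_K(f)$. Recall that $\Res_K$ is a metric which decreases when $K$ grows.

\subsection{Random walk estimates}
The following standard facts can be found in \cite{Law91,LL}. The kernel $h_t(x,y)=P_x[X_t=y]$ on the torus satisfies
\begin{equation}\label{eq:heat}
 h_t(x,y)\le Ct^{-d/2}\quad(1\le t\le4N^2),\qquad\sum_{t\le4N^2}h_t(x,y)\le C(1+|x-y|)^{2-d},
\end{equation}
and $h_t(x,y)+h_{t+1}(x,y)\ge c(a)t^{-d/2}$ if $|x-y|\le a\sqrt t$ and $t\ge C(a)$. On $\Z^d$, with $g$ the Green function, capacity is monotone and subadditive, and
\begin{equation}\label{eq:cap}
 \capa(A)\ge\frac{|A|}{\max_{x\in A}\sum_{y\in A}g(x,y)}\ge c|A|^{1-2/d}.
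\end{equation}
The last exit decomposition gives, for every $x$,
\begin{equation}\label{eq:hit}
 P_x\big[Y[t,\infty)\cap A^+\ne\emptyset\big]\le Ct^{1-d/2}\capa(A).
\end{equation}
Let $\kappa(n)$ be $\sqrt n$, $n/\log n$ and $n$ for $d=3$, $d=4$ and $d\ge5$, respectively. By \cite{ASS18,ASS19},
\begin{equation}\label{eq:caprange}
 \E\capa(Y[0,n])\asymp\kappa(n),\qquad\text{and for $d=4$,}\quad\E\big[\capa(Y[0,n])^2\big]\le C\kappa(n)^2 .
\end{equation}

For the lazy walk on $\range$, let $\Lambda(v)$ be the infimum of $\langle f,(I-p_1)f\rangle_\pi/\mathrm{Var}_\pi f$ over nonconstant $f\ge0$ with $\pi(f>0)\le v$. The spectral profile bound of Goel, Montenegro and Tetali \cite[Section~2.3]{GMT} states that
\begin{equation}\label{eq:profile}
 \mix\le2+4\int_{4\min\pi}^{16}\frac{dv}{v\Lambda(v)} .
\end{equation}

\subsection{Local properties of random interlacements}
The interlacement set at level $v$ \cite{Szn} is translation invariant. Its trace on a finite set $\Delta$ is that of a Poisson number, with mean $v\capa(\Delta)$, of independent walks started from the normalized equilibrium measure of $\Delta$. In particular it avoids $\Delta$ with probability $e^{-v\capa(\Delta)}$.

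\begin{lemma}[\cite{CS,CT}]\label{l:local}
Fix $v>0$. For large $L$ one can couple interlacement sets $\cJ^-,\cJ^+$ at levels $v/3,v$ and a random set $K$ so that, with probability at least $1-Ce^{-(\log L)^2}$,
\begin{equation}\label{eq:local}
 \begin{gathered}
 \cJ^-\cap\ball(0,4L)\subset K\subset\cJ^+\cap\ball(0,60L),\\
 |\partial_KA|\ge c|A|/L\quad\text{for all $A\subset K$ with $|A|\le\tfrac12|K|$}.
 \end{gathered}
\end{equation}
Here the constants depend on $v$.
\end{lemma}

\begin{proof}
Consider the range at level $2v/3$ on the torus of side $N'=70L$. Displays (3.4) and (3.6) of \cite{CS} give the following with probability at least $1-e^{-(\log N')^2}$. There is a subset $K$ of the range which lies in a fixed cube of side at most $6N'/7$, contains the trace of the range on a fixed subcube of side at least $N'/7$, and satisfies $|\partial_KA|\ge c|A|^{1-1/d+1/d^2}N'^{-1/d}\ge c|A|/N'$ whenever $|A|\le\frac12|K|$. By \cite[Theorem~4.1]{CT}, in the larger cube the range can be sandwiched between $\cJ^-$ and $\cJ^+$ with probability at least $1-Ce^{-N'^{c}}$. Translate so that the subcube contains $\ball(0,4L)$.
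\end{proof}

\begin{lemma}\label{l:overlap}
Let $\cJ,\cJ'$ be independent interlacement sets at a fixed level, and let $Q\subset\ball(0,2L)$ with $|Q|\ge L^d$. With probability at least $1-Ce^{-L^c}$,
\[
 |\cJ\cap\cJ'\cap Q|\ge cL^d\qquad\text{and}\qquad\max_{x\in Q}P_x\big[Y[0,L]\cap\cJ=\emptyset\big]\le e^{-L^c}.
\]
\end{lemma}

\begin{proof}
Let $A\subset Q$ with $|A|\ge\beta L^d$, and split $A$ into residue classes modulo $q=\lceil L^{2/3}\rceil$. The sum of $g(x,\cdot)$ over the class of $x$ is at most $C+CL^2q^{-d}\le C$. By \eqref{eq:cap}, every subset $A'$ of a class has $\capa(A')\ge c|A'|$. So for small $\delta$, a class with $a$ points has at most $\delta a$ points in $\cJ$ with probability at most $\sum_{i\le\delta a}\binom ai e^{-c(1-\delta)a}\le e^{-ca}$. The classes with $a\ge|A|/(2q^d)\ge c\beta L$ cover half of $A$. Hence $|\cJ\cap A|\ge\delta|A|/2$ outside an event of probability $CL^de^{-c\beta L}$. Apply this to $A=Q$, and then to $\cJ'$ and $A=\cJ\cap Q$.

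In $\lceil\sqrt L\rceil$ steps the walk moves a distance $L^{1/4}$ with probability at least $c$. So $|Y[0,L]|\ge L^{1/4}$ outside an event of probability $Ce^{-c\sqrt L}$. By \eqref{eq:cap}, the mean over $\cJ$ of $P_x[Y[0,L]\cap\cJ=\emptyset]$ is at most $Ce^{-cL^{1/12}}$. Markov's inequality and a union bound over $x$ finish the proof.
\end{proof}

\subsection{Resistance of a path}
The quantity $D_Y(a,b)$ of \eqref{eq:D} increases with the interval $[a,b]$, equals $1$ when $b=a+1$, and satisfies $D_Y(a,b')\le D_Y(a,b)+D_Y(b,b')$. So $\sD$ is increasing and subadditive, and $1\le\sD(n)\le\lceil n\rceil$. We define $D_X$ in the same way on the torus.

For $d=4$, Shiraishi and Watanabe \cite[Theorem~1.1]{SW} proved that the expected resistance between $Y_0$ and $Y_m$ in the graph of the edges traversed up to time $m$ is asymptotic to $cm(\log m)^{-1/2}$. The induced graph has smaller resistance. Cutting $[0,n]$ into intervals of length $m=\lceil n/\log n\rceil$, we bound $D_Y(0,n)$ by $2m$ plus the sum of their end-to-end resistances. Hence
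\begin{equation}\label{eq:SW}
 \sD(n)\le Cn(\log n)^{-1/2}\qquad(d=4).
\end{equation}

\begin{lemma}\label{l:expmom}
For integers $n\le N^{3/2}$, $\ \E\exp\{D_X(0,n)/(10\sD(n))\}\le C$.
\end{lemma}

\begin{proof}
With probability $1-o(1)$ the lift of $X[0,n]$ to $\Z^d$ has diameter less than $N/2$, and is then isomorphic to $X[0,n]$. So $\P[D_X(0,n)>4\sD(n)]\le\frac12$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first $t>\tau_i$ with $D_X(\tau_i,t)>4\sD(n)$. Then $D_X(\tau_i,\tau_{i+1})\le5\sD(n)$, so $D_X(0,n)>5j\sD(n)$ forces $\tau_j\le n$. By the strong Markov property this has probability at most $2^{-j}$.
\end{proof}

\subsection{Cut times}
We call $t\in(0,m)$ a \emph{cut time} of a nearest neighbor path $\gamma[0,m]$ if $\gamma[0,t-1]^+\cap\gamma[t+1,m]=\emptyset$. If $t_1<\dots<t_j$ are cut times, then
\begin{equation}\label{eq:cutf}
 f(\gamma_s)=1-\tfrac1j\#\{i:t_i<s\}\quad\text{is well defined, and}\quad\cE_{\gamma[0,m]}(f)\le2d/j,
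\end{equation}
because $f$ changes only along edges at the points $\gamma_{t_i}$, and only by $1/j$.

Since we work with induced subgraphs, our cut times exclude adjacency as well as intersection. For ordinary cut times in $\Z^4$, the density $(\log n)^{-1/2}$ below was found by Lawler \cite{Law92}. We follow his idea of comparing one walk with two \cite[Chapter~4]{Law91}.

\begin{lemma}\label{l:cut}
\begin{enumerate}[(a)]
\item If $d=3$, then $\sD(n)\ge c\sqrt n$.
\item With probability tending to one, the number of cut times of $Y[0,n]$ in $[n/3,2n/3]$ is at least $cn(\log n)^{-1/2}$ if $d=4$, and at least $cn$ if $d\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y,Y',Y''$ be independent walks from $0$. A \emph{contact} of $Y$ and $Y'$ is a pair $s,t\ge1$ such that $Y_s$ and $Y'_t$ are equal or adjacent. Its \emph{scale} is $\max(s,t)$. Let $E'(a,b)$ be the event that there is a contact with scale in $(a,b]$, and define $E''(a,b)$ in the same way for $Y$ and $Y''$. Put
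\[
 q_1(n)=1-\P[E'(0,n)],\qquad q_2(n)=1-\P[E'(0,n)\cup E''(0,n)]\le q_1(n).
\]

\emph{Step 1: last exit decomposition.} Let $S$ be a further walk and $A=S[0,m]$. Then $\capa(A)\le\capa(A^+)$, which is at most the sum, over $i\le m$ and unit vectors $e$, of the probability that a walk from $S_i+e$ avoids $A^+$ at all positive times. Seen from $S_i+e$, the two halves of $S$ are distributed as $Y'[1,i+1]$ and $Y''[1,m-i+1]$ conditioned on $Y'_1=Y''_1=-e$. By \eqref{eq:caprange},
\[
 c\kappa(m)\le\sum_{i=0}^m\P\big[Y[1,\infty)\cap(Y'[1,i+1]\cup Y''[1,m-i+1])^+=\emptyset\big].
\]
The $i$-th term is at most the probability that $i+1$ is a cut time of a walk of length $m+2$. With \eqref{eq:cutf} this gives (a). The term is also at most $q_2(\min(i,m-i))$, so $\sum_{i\le m}q_2(i)\ge c\kappa(m)$. As $q_2$ decreases, $q_2(n)\ge c$ for $d\ge5$. For $d=4$ the choice $m=\lceil n\log^2n\rceil$ gives $q_2(n)\ge c/\log n$.

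By \eqref{eq:hit} and \eqref{eq:caprange}, a contact with $s\ge a$ and $t\le b$ has probability at most $Ca^{1-d/2}\kappa(b)$, and the same holds with $s,t$ exchanged. Summing over dyadic scales,
\begin{equation}\label{eq:contact}
 \P[E'(a,b)]\le C\,\frac{\log(2b/a)}{\log a}\quad(d=4),\qquad\P[E'(a,b)]\le Ca^{-1/2}\quad(d\ge5).
\end{equation}

\emph{Step 2: $q_1(n)\ge c(\log n)^{-1/2}$ for $d=4$.} Suppose that $F_0$ depends on the three walks up to time $a$, and $F$ on the contacts of scale larger than $b\ge4a$. Then
\begin{equation}\label{eq:decouple}
 \big|\P[F_0\cap F]-\P[F_0]\P[F]\big|\le C(a/b)^{1/4}.
\end{equation}
Indeed, let $b'=\lceil\sqrt{ab}\rceil$. A contact of scale larger than $b$ with $\min(s,t)\le b'$ has probability at most $Cb'/b$. The other contacts of such scale are determined by the walks from time $b'$ on. Conditioning on the walks up to time $a$ changes the law of their positions at time $b'$ by at most $C\sqrt{a/b'}$ in expected total variation.

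Let $n_j=2^{j^2}$, $m_j=n_j2^{\lceil\sqrt j\rceil}$ and $E'_j=E'(m_j,n_{j+1})$, and define $E''_j$ likewise. By \eqref{eq:contact}, $\alpha_j:=\P[E_j']\le C/j$ and $\P[E'(n_j,m_j)]\le Cj^{-3/2}$. We claim that
\[
 \P[E_j'\cap E_j'']\le Cj^{-4/3}.
\]
The scales involved fill at most $2j+1$ intervals $(2^i,2^{i+1}]$, with $i\asymp j^2$. A contact with scale in such an interval and $t\le2^ij^{-1/3}$ has probability at most $Cj^{-7/3}$, so these contacts contribute $Cj^{-4/3}$ in total. Given $Y$, by \eqref{eq:hit}, the probability of any of the remaining contacts is at most $H=Cj^{1/3}\sum_i2^{-i}\capa(Y[0,2^{i+1}])$. By \eqref{eq:caprange}, $\E H^2\le Cj^{-4/3}$. The claim follows because $Y'$ and $Y''$ are independent given $Y$.

Now apply \eqref{eq:decouple} with $(a,b)=(n_j,m_j)$ and $(n_{j-1},n_j)$. The errors are at most $C2^{-\sqrt j/4}$, which is negligible since $q_2(n_j)\ge cj^{-2}$. We obtain
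\begin{align*}
 q_2(n_{j+1})&\le q_2(n_j)\,(1-2\alpha_j+Cj^{-4/3}),\\
 q_1(n_{j+1})&\ge q_1(n_j)\,(1-\alpha_j)-Cj^{-3/2}q_1(n_{j-1}).
\end{align*}
Since $q_1(n_j)\ge cj^{-2}$, the inequality $q_1(n_{j-1})\le2q_1(n_j)$ holds for infinitely many $j$. By the second line it then holds for all large $j$. Thus $q_1(n_j)^2/q_2(n_j)$ is multiplied by at least $1-Cj^{-4/3}$ at each step, and stays bounded below. So $q_1(n_j)\ge c/j$, and monotonicity gives the bound for all $n$.

\emph{Step 3.} Let $d\ge4$ and $m=\lceil n/\log^2n\rceil$. Let $W$ count the $t\in[n/3,2n/3]$ that are cut times of $Y[t-m,t+m]$. These events have probability $q_1(m)$ and are independent at distance $2m$. Hence $\mathrm{Var}\,W\le Cmnq_1(m)=o((\E W)^2)$. By \eqref{eq:contact}, the expected number of such $t$ that are not cut times of $Y[0,n]$ is at most $n\P[E'(m,n)]=o(\E W)$. This proves (b).
\end{proof}

\section{Proof of the isoperimetric inequality}\label{sec:iso}

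From now on $r$ is an integer in $[N^{1/(2d)},c_0N]$, where $c_0$ is small. Let
\[
 T_0=\lfloor T/2\rfloor,\qquad L=\big\lceil\big(r(\log N)^{3/2}\big)^{1/(d-1)}\big\rceil,\qquad M=\lfloor N/L\rfloor .
\]
Split each coordinate circle into $M$ intervals with lengths in $[L,2L]$. This partitions $\torus$ into boxes $Q_z$, $z\in\coarse$. Fix points $o_z\in Q_z$. The following statement contains Theorem~\ref{thm:iso}.

\begin{proposition}\label{p:backbone}
With probability at least $1-e^{-cr^{d-2}}$ there are a set $G\subset\coarse$ and connected sets $K_z\subset X[0,T_0]\cap\ball(o_z,60L)$, $z\in G$, such that
\begin{enumerate}[(a)]
\item $|\coarse\setminus G|\le C(r/L)^d\le\frac14M^d$, and $|K_z|\ge cL^d$ for $z\in G$;
\item for $z\in G$, a walk started anywhere in $Q_z$ hits $K_z$ within $L$ steps with probability at least $1-N^{-d-1}$;
\item $\cB=\bigcup_{z\in G}K_z$ satisfies $|\cB|\ge cN^d$ and \eqref{eq:iso}.
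\end{enumerate}
\end{proposition}

We first place an independent copy of random interlacements near most boxes. The coupling is a simple relative of the soft local times method of \cite{PT,CT}.

Let $\Delta=\ball(0,60L)$ and let $\bar e$ be its normalized equilibrium measure. By the Harnack inequality \cite[Section~6.5]{LL}, there is $a_0$ such that for $|x|\ge(a_0-1)L$, the probability that a walk from $x$ enters $\Delta$ at $y$ is $\asymp(L/|x|)^{d-2}\bar e(y)$. Let $\Delta'=\ball(0,a_1L)$ with $a_1$ much larger than $a_0$. Then from outside $\Delta'$ this probability is at most $\frac12\bar e(y)$. Moreover, for some $p=p(d)\in(0,1)$ and all $x\in Q^\circ:=\ball(a_0Le_1,L)$,
\begin{equation}\label{eq:minor}
 P_x[\text{the walk enters $\Delta$ at $y$ before leaving $\Delta'$}]\ge2p\,\bar e(y).
\end{equation}
Write $\Delta_z,\Delta_z',Q_z^\circ$ for the translates of these sets by $o_z$.

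For each $z$, independently, take an infinite sequence of independent walks on $\Z^d$ started from $\bar e$. List in order their excursions from $\Delta$ to the complement of $\Delta'$. Given its predecessors, each excursion is a stopped walk whose initial law is at most $2\bar e$. For a level $v$ to be chosen, the first $\mathrm{Poisson}(v\capa(\Delta))$ walks define an interlacement trace on $\Delta$. Complete it to a triple as in Lemma~\ref{l:local} with independent randomness. After translation by $o_z$ we have a \emph{list} of excursions and sets $\cJ_z^-,K_z,\cJ_z^+$.

Color the boxes with $J=J(d)$ colors so that the sets $(\Delta'_z)^+$ of any one color are disjoint. Reserve a period of $\lfloor T_0/J\rfloor$ steps in $[0,T_0]$ for each color. Given the position at the start of a period, we construct an infinite walk as follows, and use its initial part as $X$ during that period.

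A \emph{trial} for $z$ begins when no trial is running and the walk is at some $x\in Q_z^\circ$, where $z$ has the current color. It ends when the walk leaves $\Delta_z'$. Between trials the walk uses fresh randomness. Consider the path obtained by taking the first unused excursion in the list of $z$, and prepending a walk from $x$ conditioned to enter $\Delta_z$ at the starting point of that excursion before leaving $\Delta'_z$. By \eqref{eq:minor}, the law of the stopped walk from $x$ dominates $p$ times the conditional law of this path given the past. We toss an independent coin. With probability $p$ we use this path and call the trial \emph{successful}, and otherwise we sample from the normalized remainder. The result is a simple random walk.

Let $k_0=\lceil\varepsilon L^{d-2}\rceil$. Call $z$ \emph{served} if $k_0$ successful trials for $z$ are completed during its period. A \emph{line} is a subset of $\coarse$ along which only one coordinate varies. Put $m=\lceil(r/L)^{d-1}\rceil$.

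\begin{lemma}\label{l:served}
There is $\varepsilon>0$, not depending on $v$, such that the following holds. If $Z$ consists of $m$ boxes of one color on distinct parallel lines, then $\P[\text{no $z\in Z$ is served}]\le Ce^{-cr^{d-2}}$.
\end{lemma}

\begin{proof}
Let $F=\bigcup_{z\in Z}Q_z^\circ$, and let $W$ be the time spent in $F$ during $[0,2N^2)$. At most $\min(m,Ci^{d-1})$ of these boxes are within distance $iL$ of a given point. So the heat kernel bounds give, for all $x$,
\[
 cmL^dN^{2-d}\le E_xW\le CL^2m^{1/(d-1)}\le C_1rL=:\gamma .
\]
By the Markov property $E_xW^2\le2\gamma E_xW$, whence $E_xe^{-W/(2\gamma)}\le1-E_xW/(4\gamma)$. A period contains $cN^{d-2}$ disjoint windows of length $2N^2$. By the exponential Chebyshev inequality, the time spent in $F$ during the period is at least $c_1mL^d$, outside an event of probability $e^{-cmL^d/\gamma}\le e^{-cr^{d-2}}$.

Given the past, the duration of a trial has an exponential tail on the scale $L^2$. So outside an event of probability $2e^{-cmk_0}\le2e^{-c\varepsilon r^{d-2}}$, the first $\lceil2mk_0/p\rceil$ trials for boxes of $Z$ include $mk_0$ successes and last at most $C_2mk_0L^2$ steps in total. If no $z\in Z$ is served, these trials are not all completed within the period. Since $F$ is only visited during trials for boxes of $Z$, the time spent in $F$ is then at most $C_2mk_0L^2$. For small $\varepsilon$ this is less than $c_1mL^d$.
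\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:backbone}]
Call $z$ \emph{regular} if the following hold:
\begin{itemize}
\item $\cJ_z^+\cap\Delta_z$ is covered by the first $k_0$ excursions of its list;
\item \eqref{eq:local} holds around $o_z$;
\item $|\cJ_z^-\cap\cJ_{z'}^-\cap Q_z|\ge cL^d$ for all neighbors $z'$ of $z$;
\item from every $x\in Q_z$, a walk misses $\cJ_z^-$ for $L$ steps with probability at most $N^{-d-1}$.
\end{itemize}
The number of excursions of each walk is dominated by a geometric variable of mean $2$. So we can fix $v$ small enough that the first condition fails with probability at most $e^{-cL^{d-2}}$. By Lemmas~\ref{l:local} and~\ref{l:overlap}, $z$ is irregular with probability at most $Ce^{-(\log L)^2}$. These events are independent for boxes of the same color.

Call $z$ \emph{good} if it is regular and served, and \emph{bad} otherwise. For good $z$, the set $K_z$ is connected, lies in $X[0,T_0]$ and satisfies (b). For good neighbors $z,z'$ we have $|K_z\cap K_{z'}|\ge cL^d$.

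\emph{Few lines contain a bad box.} Suppose that more than $2Jm$ parallel lines contain a bad box. Then there is a set $Z$ as in Lemma~\ref{l:served} whose boxes are all unserved or all irregular. This has probability at most
\[
 N^{dm}\Big(Ce^{-cr^{d-2}}+\big(Ce^{-(\log L)^2}\big)^m\Big)\le e^{-cr^{d-2}},
\]
because $m\asymp r^{d-2}(\log N)^{-3/2}$ and $\log L\asymp\log N$. Assume from now on that it does not happen.

\emph{Construction of $G$.} Let $s=r/L$. For $A\subset\coarse$ let $\partial^gA$ be the set of boundary edges of $A$ with two good endpoints. Suppose that $|A|\le\frac34M^d$. By the Loomis--Whitney inequality, in some direction at least $|A|^{1-1/d}$ lines meet $A$. At most $|A|/M\le(\frac34)^{1/d}|A|^{1-1/d}$ of them lie inside $A$. Each remaining line without bad boxes contains an edge of $\partial^gA$. Thus, for some $\delta=\delta(d)>0$,
\[
 |\partial^gA|\ge2\delta|A|^{1-1/d}-Cs^{d-1}.
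\]
Let $A_0$ be a largest, possibly empty, set with $|A_0|\le\frac34M^d$ and $|\partial^gA_0|\le\delta|A_0|^{1-1/d}$. Then $|A_0|\le Cs^d\le\frac14M^d$, as $c_0$ is small. Put $G=\coarse\setminus A_0$. For nonempty $A\subset G$ with $|A|\le\frac12M^d$, the maximality of $A_0$ gives
\begin{equation}\label{eq:coarse}
 |\partial_GA\cap\partial^gA|\ge\delta|A\cup A_0|^{1-1/d}-\delta|A_0|^{1-1/d}\ge\frac{c|A|}{s+|A|^{1/d}}.
\end{equation}
Taking $A$ to be a singleton shows that all boxes of $G$ are good. This proves (a) and (b). The sets $K_z$ have bounded overlap, so $|\cB|\ge cN^d$.

\emph{Proof of \eqref{eq:iso}.} Let $A\subset\cB$ with $|A|\le\frac12|\cB|$, and set
\[
 b_z=\min(|K_z\cap A|,|K_z\setminus A|),\qquad F=\{z\in G:|K_z\cap A|>\tfrac12|K_z|\}.
\]
By \eqref{eq:local}, $\sum_{z\in G}b_z\le CL|\partial_\cB A|$. If $z\in F$ and $z'\in G\setminus F$ are neighbors, then $b_z+b_{z'}\ge|K_z\cap K_{z'}|\ge cL^d$. Hence $L^d|\partial_GF|\le CL|\partial_\cB A|$. Also $L^d|F|\le C|A|$. If $|F|\le\frac12M^d$, then \eqref{eq:coarse} gives
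\[
 |A|\le CL^d|F|+\sum_zb_z\le C(s+|F|^{1/d})L|\partial_\cB A|\le C(r+|A|^{1/d})|\partial_\cB A| .
\]
Otherwise $|A|\ge cN^d$, and \eqref{eq:coarse} applied to $G\setminus F$ gives
\[
 |A|\le|\cB\setminus A|\le CL^d|G\setminus F|+\sum_zb_z\le CN|\partial_\cB A| .\qedhere
\]
\end{proof}

\section{Upper bound on the tail}\label{sec:upper}

In this section let
\[
 n=\begin{cases}\lceil(r^2\log N)^{2/3}\rceil,&d=3,\\ \lceil r\sqrt{\log N}\rceil,&d=4,\\ r,&d\ge5,\end{cases}
 \qquad R=r^{d-2}\sD(n),\qquad m=\Big\lceil\frac{r^{d-2}}{\log N}\Big\rceil .
\]
Then $L\le n\le N^{3/2}$ and $R\ge r$. By \eqref{eq:SW} and the subadditivity of $\sD$,
\begin{equation}\label{eq:R}
 R\le Cr^{d-1}\quad(d\ge4),\qquad R\le Cr\,\sD(r^{4/3})\log N\quad(d=3).
\end{equation}

\begin{proposition}\label{p:upper}
$\P\big[\mix>CN^2+Cr^dR\log(N/r)\big]\le e^{-cr^{d-2}}$.
\end{proposition}

The event in Proposition~\ref{p:backbone} depends only on the walk up to time $T_0$. In the next three lemmas we condition on this part of the walk and assume that the event occurs. We fix $G$, $K_z$ and $\cB$, and write $U=\bigcup_{z\notin G}Q_z$, so that $|U|\le Cr^d$.

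The first lemma is deterministic. Its second part is in the spirit of \cite{BK}.

\begin{lemma}\label{l:functional}
If $f\ge0$ on $\cB$ is supported on $a\le\frac12|\cB|$ vertices, then
\[
 \sum_{x\in\cB}f(x)^2\le C(r^2+a^{2/d})\,\cE_\cB(f),\qquad\max_\cB f^2\le Cr\,\cE_\cB(f).
\]
\end{lemma}

\begin{proof}
The first bound is Cheeger's inequality: apply \eqref{eq:iso} to the level sets of $f^2$ and use Cauchy--Schwarz. Let $f_1\ge f_2\ge\cdots$ be the values of $f$, continued by zeros. As $\cB$ is connected, a path of fewer than $r$ edges joins a maximum of $f$ to $\{f\le f_r\}$. So $(f_1-f_r)^2\le r\cE_\cB(f)$. The first bound applied to $(f-f_{2j})_+$ gives $j(f_j-f_{2j})^2\le C(r^2+j^{2/d})\cE_\cB(f)$. Take square roots and sum over $j=r,2r,4r,\dots$ to get $f_r\le C\sqrt{r\cE_\cB(f)}$.
\end{proof}

Call $x\in X[T_0,T]$ \emph{close} if for some $z\in G$ it is joined to $K_z$ by a path in $\range\cap\ball(o_z,3L)$.

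\begin{lemma}\label{l:close}
With probability at least $1-e^{-cr^{d-2}}$, all but $Cr^d$ vertices of $X[T_0,T]$ are close.
\end{lemma}

\begin{proof}
Cut $[T_0,T]$ into pieces of $L$ steps and a shorter remainder. Call a piece lost if it starts in some $Q_z$, $z\in G$, and misses $K_z$. Given the past, this has probability at most $N^{-d-1}$. So there are $m$ or more lost pieces with probability at most $(C/N)^m\le e^{-cr^{d-2}}$. A vertex that is not close lies in a lost piece, in the remainder, or within distance $L$ of $U$. There are at most $(m+1)(L+1)+Cr^d\le Cr^d$ such vertices.
\end{proof}

The next lemma is the source of the exponent $2d-1$. It says that the vertices that are not close, whose number may be of order $r^d$, cannot be arranged into a corridor of resistance much larger than $R$.

\begin{lemma}\label{l:resistance}
With probability at least $1-e^{-cr^{d-2}}$, for every $x\in X[T_0,T]$ there is $y\in\cB$ with $\Res_\range(x,y)\le CR$.
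\end{lemma}

\begin{proof}
Let $w=\lceil\sqrt n\rceil$ and partition the torus into \emph{cells}, boxes with side lengths in $[w,2w]$. A cell is \emph{bare} if at least half of it lies in $U$. There are at most $Cr^dn^{-d/2}$ bare cells. Let $k=\lceil C_3\log N\rceil$, with $C_3$ chosen below, and $b=\lceil n^{d/2-2}+\log N\rceil$. The choice of $n$ ensures that
\begin{equation}\label{eq:balance}
 r^2(b+k)\le Cn^{d/2}.
\end{equation}
Cut $[T_0,T]$ into \emph{blocks}, each consisting of $k$ \emph{slots} of $2n$ steps, and one shorter block at the end. We will select $O(m)$ blocks so that every other block meets a selected one or $\cB$.

\emph{Step 1: one slot.} The \emph{strand} of a slot starting at time $t_0$ is the measure $\mu=\sum_{t=n+1}^{2n}\delta_{X_{t_0+t}}$. For measures $\mu,\nu$ on the torus let
\[
 \langle\mu,\nu\rangle=\sum_{x,y}\mu(x)\nu(y)\sum_{t=0}^nh_t(x,y).
\]
Let $\nu$ be a fixed sum of $j$ strands, so that it has mass $jn$. By \eqref{eq:heat}, for any starting point,
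\[
 \E\langle\mu,\nu\rangle\le Cjn^{3-d/2},\qquad\E\langle\mu,\mu\rangle\le Cn\sum_{l=0}^{2n}(l+1)^{1-d/2}\le Cbn^{3-d/2}.
\]
For a slot starting in the cell $Q$, call $\mu$ \emph{admissible} for $\nu$ if it is supported within distance $C_4w$ of $Q$ and
\[
 \langle\mu,\mu\rangle+2\langle\mu,\nu\rangle\le C_4(b+j)n^{3-d/2}.
\]
We fix $C_4$ so large that this has probability at least $\frac12$.

Suppose that $\nu$ was built by adding $j\ge b$ strands of slots starting in $Q$, each admissible for the sum of its predecessors. Then $\langle\nu,\nu\rangle\le2C_4j^2n^{3-d/2}$. For a new slot starting in $Q$, let $Z=\sum_x\mu(x)\nu(x)$. The heat kernel bounds give
\[
 \E Z\ge cjn^{2-d/2},\qquad\E Z^2\le Cn^{1-d/2}\langle\nu,\nu\rangle\le Cj^2n^{4-d}.
\]
So the slot hits the support of $\nu$ with probability at least $c$. Similarly, a slot starting in a cell that is not bare is outside $U$ after $n-1$ or $n$ steps with probability at least $c$. By Proposition~\ref{p:backbone}(b) it therefore hits $\cB$ with probability at least $c$.

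\emph{Step 2: selection.} We go through the full blocks in order. We keep a set $S$, initially $\cB$, and for each bare cell a collection of strands, initially empty. At the start of each block all these strands will be supported in $S$. For the duration of a block, call a cell \emph{saturated} if it is not bare or had at least $b$ strands when the block started.
\begin{itemize}
\item A slot starting in a saturated cell \emph{succeeds} if it hits $S$.
\item A slot starting in an unsaturated cell \emph{succeeds} if its strand is admissible for the sum of the current collection of that cell. The strand is then added to the collection.
\end{itemize}
If the block has met $S$, we delete the strands added during it. Otherwise we keep them, call the block \emph{selected}, and add its vertices to $S$.

By Step 1, each slot succeeds with probability at least some $p'>0$ given the past. Call a block \emph{exceptional} if it has fewer than $p'k/2$ successes. Given the past, this has probability at most $e^{-p'k/8}$, which is at most $N^{-d-1}$ for a suitable $C_3$. So outside an event of probability $(C/N)^m$, fewer than $m$ blocks are exceptional.

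In a selected block no slot hits $S$, so every success adds a strand for good. No cell ever holds more than $b+k$ strands. By \eqref{eq:balance}, the number of selected blocks is therefore at most
\[
 m+\frac{Cr^dn^{-d/2}(b+k)}{p'k/2}\le Cm .
\]

\emph{Step 3: chaining.} Form a graph whose vertices are $\cB$ and the blocks, two of them being adjacent if they intersect. Consecutive blocks intersect. As $|\cB|\ge cN^d$, each stretch of $2N^2$ steps hits $\cB$ with probability at least $c$. So the graph is connected outside an event of probability $e^{-cN^{d-2}}$. The selected blocks, the last block and $\cB$ form a dominating set. A geodesic has at most three vertices equal or adjacent to a given vertex. Hence every block is joined to $\cB$ by a chain of at most $m'$ blocks, where $m'$ is a fixed multiple of $m$.

By Lemma~\ref{l:expmom}, subadditivity and independence, the sum of $D_X$ over a fixed set of at most $m'$ blocks exceeds $\lambda km'\sD(n)$ with probability at most $C^{2km'}e^{-\lambda km'/10}$. There are at most $e^{Ckm'}$ such sets. So for a large constant $\lambda$, with probability at least $1-e^{-km'}$, all these sums are at most $\lambda km'\sD(n)\le CR$. Since $km'\asymp r^{d-2}$, the triangle inequality for $\Res_\range$ finishes the proof.
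\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Assume that the events of Proposition~\ref{p:backbone} and Lemmas~\ref{l:close} and~\ref{l:resistance} occur. Write $\cE=\cE_\range$ and
\[
 \Psi(a)=a^{2/d}+L^{2d}+\min(a,r^d)\,R .
\]
Let $f\ge0$ on $\range$ be supported on $a$ vertices, at most $\frac12|\cB|$ of which are in $\cB$. We claim that
\begin{equation}\label{eq:half}
 \sum_{x\in\cB\cup X[T_0,T]}f(x)^2\le C\Psi(a)\,\cE(f).
\end{equation}
The sum over $\cB$ is bounded by Lemma~\ref{l:functional}, since $r^2\le L^{2d}$.

Suppose that $x$ is close, by way of $K_z$. Then $x$ is joined to each $y\in K_z$ by a path of length at most $CL^d$ in $V_z=\range\cap\ball(o_z,60L)$. So $f(x)^2\le2f(y)^2+CL^d\cE_{V_z}(f)$. Average over $y\in K_z$, and sum over the at most $CL^d$ such $x$ and then over $z$. This shows that the close vertices contribute at most $C\sum_\cB f^2+CL^{2d}\cE(f)$.

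At most $\min(a,Cr^d)$ further terms are nonzero. By Lemmas~\ref{l:resistance} and~\ref{l:functional}, each of them is at most $2\max_\cB f^2+CR\cE(f)\le CR\cE(f)$. This proves \eqref{eq:half}.

The reversed walk $(X_{T-t})_{t\le T}$ has the same law as $X$. So we may assume that \eqref{eq:half} also holds with $\cB$ replaced by some $\cB'\subset\range$ with $|\cB'|\ge cN^d$, and $X[T_0,T]$ replaced by $X[0,T_0]$. Adding the two bounds gives $\sum_\range f^2\le C\Psi(a)\cE(f)$ whenever $f\ge0$ is supported on $a\le cN^d$ vertices.

For general $f$, let $\alpha,\alpha'$ be medians of $f$ on $\cB,\cB'$. Applying the two bounds to $(f-\alpha)_\pm$ and $(f-\alpha')_\pm$ yields
\[
 \sum_{\cB\cup X[T_0,T]}(f-\alpha)^2+\sum_{X[0,T_0]}(f-\alpha')^2\le C\Psi(N^d)\,\cE(f).
\]
Both sums include $\cB$, so $cN^d(\alpha-\alpha')^2$ obeys the same bound. Therefore so does $\sum_\range(f-\alpha)^2$.

Since $\pi(x)\asymp N^{-d}$, we have shown that $1/\Lambda(v)\le C\Psi(vN^d)$ for all $v\in[\min\pi,16]$. Now \eqref{eq:profile} gives
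\[
 \mix\le C\big(N^2+L^{2d}\log N+r^dR\log(N/r)\big),
\]
and $L^{2d}\log N\le r^{d+1}\le r^dR$.
\end{proof}

\section{Lower bound on the tail}\label{sec:lower}

Let $R_-=r^{d-1}$ for $d\ge4$, and $R_-=r\,\sD(r^{4/3})(\log r)^{-5}$ for $d=3$.

\begin{proposition}\label{p:lower}
There is $c_0'\in(0,c_0)$ such that for all integers $r\in[N^{1/(2d)},c_0'N]$,
\[
 \P\big[\mix>cr^dR_-\log(N/r)\big]\ge e^{-Cr^{d-2}} .
\]
\end{proposition}

Fix a constant $\lambda\ge10$. A \emph{corridor of resistance $R$} is a path $\gamma$ in $\ball(0,2\lambda r)$ of at most $r^d$ steps with two properties. First, it starts in $\ball(0,r)$ and ends outside $\ball(0,\lambda r)$. Second, its range carries a function $f\ge0$ which equals $1$ in $\ball(0,r+1)$, vanishes outside $\ball(0,6r)$, and has $\cE_\gamma(f)\le1/R$.

\begin{lemma}\label{l:corridor}
For large $r$ and every $x\in\ball(0,r)$, with $P_x$-probability at least $e^{-Cr^{d-2}}$ an initial segment of $Y$ is a corridor of resistance $cR_-$. The constants may depend on $\lambda$.
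\end{lemma}

In both parts of the proof the walk goes straight in direction $e_1$ to the cube
\[
 \Omega=x+[3r,4r]\times[0,r]^{d-1},
\]
winds inside it, and goes on in direction $e_1$ until its first coordinate has increased by about $(\lambda+2)r$ in total.

\begin{proof}[Proof for $d\ge4$]
Let $n=r$ if $d\ge5$ and $n=\lceil r\sqrt{\log r}\rceil$ if $d=4$, so that $n\kappa(n)\asymp r^2$. Put $w=\lceil\sqrt n\rceil$ and $\ell=\lceil\varepsilon n^{d/2-1}/\kappa(n)\rceil$, with $\varepsilon$ small. Note that $\ell\to\infty$ as $r\to\infty$.

Choose a non-backtracking nearest neighbor path $x=x_0,\dots,x_m$ in $x+w\Z^d$ along the route just described. Inside $\Omega$ it goes $\ell$ times around a cycle of $\asymp(r/w)^d$ sites, and it visits no site more than $\ell+1$ times. Then $m\asymp r^d/(n\kappa(n))\asymp r^{d-2}$, a positive fraction of its steps are on the cycle, and $mn\le r^d$.

Let $\Gamma_i$ be the piece of $Y$ during $[(i-1)n,in]$. Let $S_i$ be the union of the $\Gamma_j$ with $j\le i-2$ and $|x_j-x_i|\le4w$, and let $S_{m+1}=\emptyset$. Consider the following conditions.
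\begin{enumerate}[(i)]
\item $|Y_{(i-1)n+t}-x_{i-1}-\frac tn(x_i-x_{i-1})|\le w/10$ for all $t\le n$, and $|Y_{in}-x_i|\le w/20$.
\item The path $\Gamma_i$ has at least $cr$ cut times in its middle third, and $\capa(\Gamma_i)\le C_5\kappa(n)$.
\item $\Gamma_i\cap S_i^+=\emptyset$.
\item A walk started at $Y_{in}$ hits $S_{i+1}^+$ with probability at most $p/4$.
\end{enumerate}
Here $p>0$ is a lower bound for the probability of (i), uniform over starting points within $w/20$ of $x_{i-1}$. It exists by the invariance principle.

Condition on $\Gamma_1,\dots,\Gamma_{i-1}$ and suppose that they satisfy (i)--(iv). By Lemma~\ref{l:cut} and \eqref{eq:caprange}, (ii) fails with probability at most $p/4$ if $C_5$ is large. By (iv) for $i-1$, (iii) fails with probability at most $p/4$. The set $S_{i+1}$ is already determined and has capacity at most $C\ell\kappa(n)$. By \eqref{eq:hit}, the hitting probability in (iv) has mean at most $Cn^{1-d/2}\ell\kappa(n)\le C\varepsilon$. So for small $\varepsilon$, (iv) also fails with probability at most $p/4$. Altogether, (i)--(iv) hold for all $i\le m$ with probability at least $(p/4)^m\ge e^{-Cr^{d-2}}$.

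On this event, (i) and (iii) give $\Gamma_i\cap\Gamma_j^+=\emptyset$ whenever $|i-j|\ge2$. By (i) and the absence of backtracking, the last two thirds of $\Gamma_i$ avoid $\Gamma_{i-1}^+$ and its first two thirds avoid $\Gamma_{i+1}^+$. So the cut times in (ii) are cut times of the whole path $Y[0,mn]$. The pieces along the cycle provide $cr^{d-1}$ of them. All of these come after the last visit to $\ball(0,r+1)$ and before the first exit from $\ball(0,6r)$. Now use \eqref{eq:cutf}.
\end{proof}

\begin{proof}[Proof for $d=3$]
Let $n=\lceil r^{4/3}\rceil$ and $w=\lceil\sqrt n\log n\rceil$. A \emph{bridge} is a path whose first coordinate is minimal at one end and maximal at the other. Its \emph{span} is the difference of these two values. We begin by finding a bridge of large resistance, using the decomposition of Hammersley and Welsh \cite{HW}.

We claim that, with probability $1-O(n^{-2})$, every $Y[i,j]$ with $0\le i\le j\le n$ is a concatenation of at most $C\log^2n$ bridges. Let $t_0\in[i,j]$ be a time at which the first coordinate is minimal. Let $t_1$ be the last time in $[t_0,j]$ at which it is maximal, $t_2$ the last time in $[t_1,j]$ at which it is minimal, and so on until $j$ is reached. This splits $Y[t_0,j]$ into bridges with decreasing spans, strictly decreasing from the second bridge on.

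Suppose that $q$ consecutive spans lie in $[2h,4h)$, where $h$ is a power of two, and that the first of these bridges starts at time $a$. Follow the first coordinate of $Y_t-Y_a$, $t\ge a$, through its successive visits to distinct multiples of $h$. This is a simple random walk on $h\Z$, and it makes at least $q$ steps without reaching $\pm4h$. That has probability at most $Ce^{-cq}$. A union bound over $a,h\le n$ gives $q\le C\log n$ for all of them, with the required probability. The path $Y[i,t_0]$ is treated by time reversal, and the claim follows.

Since $1\le D_Y(0,n)\le n$, we have $\P[D_Y(0,n)\ge\frac12\sD(n)]\ge\frac1{2n}$. Also $Y[0,n]$ has diameter at most $w$ with probability $1-O(n^{-2})$. We now use the claim, the triangle inequality for resistance, the pigeonhole principle over time intervals, and reflection symmetry. They give $n'\le n$ such that the following holds with probability at least $cn^{-3}$:
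\begin{equation}\label{eq:bridge}
 \begin{gathered}
 Y[0,n']\text{ is a bridge in direction $e_1$ with diameter at most $w$,}\\
 \text{and}\quad\Res_{Y[0,n']}(Y_0,Y_{n'})\ge c\,\sD(n)/\log^2n .
 \end{gathered}
\end{equation}
We also use a standard consequence of the gambler's ruin estimate. In a box with side lengths in $[w,10w]$, the walk goes from any given point to any other within $Cw^2$ steps, without leaving the box, with probability at least $w^{-C}$.

Tile $\Z^3$ by cubes of side $10w$. Choose a chain of $\asymp(r/w)^3$ cubes along our route, such that two of them share a face if and only if they are consecutive. Inside $\Omega$ let it snake along rows parallel to $e_1$ whose other two indices are even. Then $m\asymp(r/w)^3\asymp r/\log^3r$ of its cubes lie in $\Omega$ and are both entered and left in direction $e_1$. Call them \emph{working} cubes.

We require the walk to pass through the chain in order, spending at most $Cw^2$ steps in each cube and crossing each common face at a prescribed point. In a working cube with center $y$ we require it to do the following in turn:
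\begin{itemize}
\item reach $y$ without its first coordinate exceeding that of $y$;
\item make two steps $e_1$, follow a path as in \eqref{eq:bridge}, and make two more steps $e_1$;
\item reach the exit point without its first coordinate falling below the current value.
\end{itemize}
Each cube costs at most a factor $n^{-C}$. So all this has probability at least $n^{-Cm}\ge e^{-Cr}$, and it takes at most $r^3$ steps.

Each of the $m$ bridges is attached to the rest of the path only by one edge at either end, and no edge joins the part before it to the part after it. So the bridges are in series. Let $f$ drop by $1/m$ harmonically across each bridge and be constant in between. This gives a corridor of resistance $cm\sD(n)/\log^2n\ge cR_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
By translation invariance we may take $X_0=0$. If $c_0'$ is small, then $\ball(0,2\lambda r)$ embeds in the torus and $2r^d\le T$. We prescribe three consecutive stages.

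\emph{Filling the ball.} Run $\lfloor\varepsilon r^{d-2}\rfloor$ slots of $r^2$ steps. From any point of $\ball(0,r/2)$, a slot stays in $\ball(0,r)$ and ends in $\ball(0,r/2)$ with probability at least some $p>0$. By the law of large numbers for the range, its second half visits $c_2r^2$ distinct vertices with probability $1-o(1)$. By \eqref{eq:heat}, the expected number of visits of the second half to the vertices of earlier slots is at most $C\varepsilon r^2$. So for small $\varepsilon$, with conditional probability at least $p/2$, the slot is confined as above and adds $c_2r^2/2$ new vertices. Thus with probability at least $e^{-Cr^{d-2}}$ the walk stays in $\ball(0,r)$ and visits $cr^d$ vertices.

\emph{The corridor.} Next the walk traces a corridor of resistance $cR_-$. This has probability at least $e^{-Cr^{d-2}}$ by Lemma~\ref{l:corridor}.

\emph{Staying away.} Finally the walk avoids $V=\ball(0,7r)$ until time $T$. After hitting $V$, a walk spends an expected time at least $cr^2$ in $V$ during the next $r^2$ steps. So \eqref{eq:heat} has two consequences. From outside $\ball(0,\lambda r)$ the walk hits $V$ within $N^2$ steps with probability at most $C\lambda^{2-d}$, and we fix $\lambda$ so that this is at most $\frac12$. From any point it hits $V$ during $[N^2,2N^2]$ with probability at most $\eta=C(r/N)^{d-2}\le\frac14$.

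Let $a_j$ be the probability of avoiding $V$ for $jN^2$ steps after the corridor. Then $a_0=1$, $a_1\ge\frac12$ and $a_j-a_{j+1}\le\eta a_{j-1}$. By induction $a_{j+1}\ge(1-2\eta)a_j$ for $j\ge1$. So this stage also has probability at least $e^{-Cr^{d-2}}$.

By Theorem~\ref{thm:iso} at scale $\lfloor c_0N\rfloor$,
\begin{equation}\label{eq:volume}
 \P\big[|\range|<cN^d\big]\le e^{-cN^{d-2}}.
\end{equation}
If $c_0'$ is small, this is less than half the probability of the three stages. So with probability at least $e^{-Cr^{d-2}}$ the three stages occur and $|\range|\ge cN^d$.

On this event, extend the function $f$ of the corridor by $1$ on the vertices of the first stage and by $0$ on those of the third. This adds no energy. Hence
\[
 \xi:=\frac{\langle f,(I-p_1)f\rangle_\pi}{\|f\|_{L^2(\pi)}^2}\le\frac{C}{r^dR_-},\qquad\pi(f>0)\le C(r/N)^d .
\]
The spectrum of $p_1$ lies in $[0,1]$. So for $t=\mix$, the inequalities of Jensen and Cauchy--Schwarz give
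\[
 (1-\xi)^t\|f\|_{L^2(\pi)}^2\le\langle f,p_tf\rangle_\pi\le\tfrac54\|f\|_{L^1(\pi)}^2\le\tfrac54\,\pi(f>0)\,\|f\|_{L^2(\pi)}^2 .
\]
Therefore $\mix\ge cr^dR_-\log(N/r)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:three}}\label{sec:end}

We start with the lower deviations. If $|\range|\ge cN^d$, then $\pi(x)\le CN^{-d}$ for all $x$. The distance from the first coordinate of $x$ to $0$ in $\Z/N\Z$ is then a $1$-Lipschitz function with $\pi$-variance at least $cN^2$. So the second eigenvalue $\lambda_2$ of the lazy walk is at least $1-CN^{-2}$. Since $\lambda_2^{\mix}\le\frac14$, we get $\mix\ge cN^2$. By \eqref{eq:volume}, $\P[\mix<cN^2]\le e^{-cN^{d-2}}$ for all $d\ge3$.

Let $d\ge4$ and $t\in[CN^2,cN^{2d-1}]$. Define $r_t$ by $r_t^{2d-1}=t/\log(N^{2d-1}/t)$. Then $r_t^{2d-1}\log(N/r_t)\asymp t$, and $r_t^{d-2}$ is the rate in \eqref{eq:tail}. Fix a small $\varepsilon$. Apply Proposition~\ref{p:upper} and \eqref{eq:R} with $r=\lfloor\varepsilon r_t\rfloor$, and Proposition~\ref{p:lower} with $r=\lceil r_t/\varepsilon\rceil$. If $C$ is large and $c$ is small, both values of $r$ are allowed, the threshold in the first proposition is at most $t$, and the threshold in the second is at least $t$. This proves \eqref{eq:tail}. The case $t=CN^2$ and the bound on the lower deviations give \eqref{eq:main}.

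Let $d=3$. The two main estimates of Theorem~\ref{thm:three} follow from Propositions~\ref{p:upper} and~\ref{p:lower} and \eqref{eq:R}. Taking $r=\lfloor(N/\log N)^{3/8}\rfloor$ and using $\sD(n)\le\lceil n\rceil$ gives the explicit bound. Lemma~\ref{l:cut}(a) shows that $\rho\in[\frac12,1]$.

Put $\theta_3=3/(6+2\rho)$, so that $\theta_3(4+\frac43\rho)=2$. If $\frac16<\vartheta<\theta_3$, the first estimate with $r=\lfloor N^\vartheta\rfloor$ gives $\P[\mix>C'N^2]\le e^{-cN^\vartheta}$ for all large $N$. If $\theta_3<\vartheta<1$, choose $n_i\to\infty$ with $\sD(n_i)=n_i^{\rho+o(1)}$, and let $r_i=\lceil n_i^{3/4}\rceil$ and $N_i=\lceil r_i^{1/\vartheta}\rceil$. The second estimate gives $\P[\mix>C'N^2]\ge e^{-CN^\vartheta}$ for $N=N_i$ and large $i$. This proves \eqref{eq:exponent}.\qed

\begin{remark}
\begin{enumerate}[(a)]
\item The logarithm in \eqref{eq:tail} is specific to the uniform mixing time. The Poincar\'e inequality of Section~\ref{sec:upper} and the test function of Section~\ref{sec:lower} show that for $d\ge4$ the relaxation time satisfies $-\log\P[t_{\mathrm{rel}}>t]\asymp t^{\theta}$ in the same range of $t$.
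\item The preprint \cite{SW} is used only for the upper bound on the tail in $d=4$. With the trivial bound $\sD(n)\le n$ in its place, $R$ grows by a factor $\sqrt{\log N}$ and the exponent $\theta$ is unchanged.
\item For $d=3$ our two bounds differ by a power of $\log N$, and the exponent is not explicit. By \eqref{eq:exponent}, computing it is equivalent to computing $\rho$. The growth exponent of the resistance of a three-dimensional random walk path is a long-standing open problem, see \cite{BL} and the introduction of \cite{SW}.
\end{enumerate}
\end{remark}

\end{document}
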